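\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{\hspace*{-1.065ex}\bf}
\numberwithin{equation}{theorem}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\Dsg}{\mathsf D_{\mathrm{sg}}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\HH}{H}
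\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf RHom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Vanishing and non-vanishing of Tor]
{Vanishing and non-vanishing of Tor\\ over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the criterion of Celikbas, Iyengar, Piepmeyer and Wiegand for the vanishing of Tor over complete intersections: the depth and support conditions on the two modules are replaced by a necessary condition in low codimension, which is automatic for isolated singularities. We then show that the remaining restriction on the dimension of the ring cannot be dropped. In each positive dimension there is a complete intersection domain, with an isolated singularity, having maximal Cohen-Macaulay modules whose tensor product is maximal Cohen-Macaulay but which are not Tor-independent. This disproves a conjecture of Huneke, Jorgensen and Wiegand, as well as a conjecture of Dao on Tor-rigidity.
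\end{abstract}

\maketitle

\section{Introduction}

Auslander \cite{Au} and Lichtenbaum \cite{Li} showed that if the tensor product of finitely generated modules $M$ and $N$ over a regular local ring $R$ is torsion-free, then $M$ and $N$ are \emph{Tor-independent}, that is, $\Tor^R_i(M,N)=0$ for all $i\ge1$. Huneke and Wiegand \cite[Theorem 2.7]{HW} reached the same conclusion over hypersurfaces, when $M\otimes_RN$ is reflexive and $M$ has rank. These are the cases $c=0$ and $c=1$ of the following statement. It originates in work of Huneke, Jorgensen and Wiegand \cite{HJW} and is formulated in \cite[Conjecture 1.1]{CIPW}.

\begin{conjecture}\label{conj}
Let $R$ be a complete intersection of codimension $c$, and let $M,N$ be finitely generated $R$-modules. If $M$ has rank and $M\otimes_RN$ is a $(c+1)^{\text{st}}$ syzygy, then $M$ and $N$ are Tor-independent.
\end{conjecture}

Asgharzadeh, Celikbas and Sadeghi \cite[Question 4.4]{ACS} recently listed this as open, and asked in particular about domains. Our point of departure is the following theorem, which is stated in terms of Dao's $\eta$-pairing; see (\ref{eta}).

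\begin{theorem}[{Celikbas, Iyengar, Piepmeyer, Wiegand \cite[Theorem 3.10]{CIPW}}]\label{thm:CIPW}
Suppose $\widehat R$ is a complete intersection of relative codimension $c\ge1$ in an unramified regular local ring, and $M,N$ are finitely generated $R$-modules such that
\begin{enumerate}[\rm(i)]
\item $\dim R\ge c$;
\item $M\otimes_RN$ satisfies $(S_c)$;
\item $\Tor_i^R(M,N)$ has finite length for $i\gg0$, and $\eta_c^R(M,N)=0$;
\item $M$ and $N$ satisfy $(S_{c-1})$, and the torsion submodule of $N$ is supported in $\Supp M$.
\end{enumerate}
Then $M$ and $N$ are Tor-independent.
\end{theorem}

Dao's earlier result \cite[Theorem 7.7]{Da1} also has depth conditions on $M$ and $N$. So do the later variants of Celikbas and Sadeghi \cite[Theorem 2.1]{CS} and of \cite[Proposition 1.3]{ACS}.

In Theorem \ref{thm:main} we replace (iv) by Tor-independence at the primes of height less than $c$. This condition follows from (i), (iii) and (iv), and it is necessary for the conclusion. It holds as soon as one of the modules satisfies $(S_{c-1})$, and it is automatic over an isolated singularity. As a consequence, over any complete intersection of codimension $c$, ramified or not, a pair whose tensor product satisfies $(S_{c+1})$ is Tor-independent exactly when it is so at the primes of height at most $c$; see Corollary \ref{cor:general}.

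Conjecture \ref{conj} thus comes down to rings of dimension at most $c$, and there it is false. In Theorem \ref{thm:example} we construct, for every $d\ge1$, a $d$-dimensional complete intersection domain with an isolated singularity, and maximal Cohen-Macaulay modules $M,N$, such that $M\otimes_RN$ is maximal Cohen-Macaulay and, for $i\ge1$,
\[
\Tor_i^R(M,N)\ne0\iff i\text{ is odd}.
\]
These examples satisfy every hypothesis of Theorem \ref{thm:CIPW} except (i). The smallest is a curve of codimension six, and if the ring need not be a domain, the conjecture fails in every codimension $c\ge4$. The examples also refute a conjecture of Dao \cite[4.2]{Da2}, which predicts in particular that modules over one-dimensional complete intersection domains are Tor-rigid; see \cite[\S1]{CS}.

The proof of Theorem \ref{thm:main} uses neither pushforwards nor quasi-liftings. Instead we prove, for the local cohomology of $M\lten N$, an analogue of the theorem of Lichtenbaum \cite{Li} and Hochster \cite{Ho} on partial Euler characteristics. We then change rings as Dao does in \cite{Da1}.

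The counterexamples start from a pair of modules with gaps in their Tor. Such pairs go back to Avramov and Jorgensen \cite[Example 4.1]{Jo} and are used in \cite[\S2]{CS}, but those modules do not have rank. The new step is to replace one member of a suitable pair by a complex of finite length modules without changing Tate cohomology, and then to descend to a general complete intersection. The replacement rests on the idea behind Thomason's theorem on dense subcategories \cite{Th}. It is close in spirit to the $K$-theoretic construction, by Roberts and Srinivas \cite{RS}, of modules like that of Dutta, Hochster and McLaughlin \cite{DHM}.

We do not settle Conjecture \ref{conj} in codimensions two and three. Nor do we know the best possible bound in (i), or whether Theorem \ref{thm:main} holds in the ramified case. The Huneke--Wiegand conjecture on $M\otimes_RM^*$, recently disproved for Gorenstein domains \cite{CGI,Ph}, is not addressed here.

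\section{Preliminaries}

Rings are commutative and noetherian, and modules other than local cohomology modules are finitely generated. We write $\ell$ for length and $K(\underline y)$ for the Koszul complex on $\underline y$. For a complex, $\HH^i=\HH_{-i}$.

\begin{chunk}\label{ci}\textbf{Complete intersections.}
A local ring $R$ is a \emph{complete intersection} if $\widehat R=Q/(f_1,\dots,f_c)$, with $Q$ regular local and $\underline f$ a regular sequence. We call $c$ the \emph{relative codimension}. Its least possible value is $\codim R$, the embedding dimension minus the dimension.

A regular local ring is \emph{unramified} if it contains a field, or if its residue characteristic does not lie in the square of the maximal ideal. This property passes to localizations and completions. A complete unramified regular local ring is a power series ring over a field or over a complete discrete valuation ring. If $R$ is a complete intersection and $c>\codim R$, then $\widehat R$ has relative codimension $c$ in some unramified regular local ring. See \cite[2.1 and 2.2]{CIPW}.
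\end{chunk}

\begin{chunk}\label{serre}\textbf{Serre's conditions and rank.}
A module $M$ satisfies $(S_n)$ if $\depth M_\fp\ge\min\{n,\height\fp\}$ for all primes $\fp$, where $\depth0=\infty$. Over a complete intersection, $(S_n)$ is equivalent to being an $n^{\text{th}}$ syzygy, and it is preserved by completion \cite[2.6 and 2.12]{CIPW}. In particular, a maximal Cohen-Macaulay module is an $n^{\text{th}}$ syzygy for all $n$. The module $M$ \emph{has rank} if there is an $r$ with $M_\fp\cong R_\fp^{\,r}$ for all associated primes $\fp$ of $R$.
\end{chunk}

\begin{chunk}\label{eta}\textbf{The $\eta$-pairing.}
Let $R$ be a complete intersection, and suppose $\Tor_i^R(M,N)$ has finite length for $i\ge s$. Dao \cite{Da1} defines
\[
\eta^R_e(M,N)=\lim_{m\to\infty}\frac1{m^e}\sum_{i=s}^m(-1)^i\ell(\Tor_i^R(M,N)).
\]
We use the following properties; see \cite[Theorems 4.1 and 4.3]{Da1}, or \cite[3.1 and the proof of 3.9]{CIPW}.
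\begin{enumerate}[\rm(a)]
\item If $\codim R\le1$, then $\eta_1^R(M,N)=0$ if and only if $\ell(\Tor_i^R(M,N))$ is eventually constant.
\item If $e>\codim R$, then $\eta_e^R(M,N)=0$.
\item Let $R=S/(f)$, with $S$ a complete intersection and $f$ a non-zerodivisor, and let $e\ge\max\{2,\codim S+1\}$. Then $\Tor_i^S(M,N)$ has finite length for $i\gg0$, and $\eta_{e-1}^S(M,N)=2e\cdot\eta_e^R(M,N)$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{lc}\textbf{Local cohomology.}
Let $(P,\fm)$ be a local ring, and let $X$ be a complex with finitely generated homology modules and $\HH_i(X)=0$ for $i\ll0$. Set
\[
h_i(X)=\ell(\HH^{-i}_\fm(X))\in\mathbb N\cup\{\infty\},\qquad
\chi_j(X)=\sum_{i\ge j}(-1)^{i-j}h_i(X).
\]
We use $\chi_j(X)$ only when $X$ has bounded homology and $h_i(X)<\infty$ for $i\ge j$. The following facts are standard.
\begin{enumerate}[\rm(a)]
\item If $\HH_i(X)$ has finite length for all $i\ge s$, then $\HH^{-i}_\fm(X)$ is isomorphic to $\HH_i(X)$ for $i\ge s$, and to $\HH_\fm^{-i}(\tau_{<s}X)$ for $i<s$. Here $\tau_{<s}X$ is the truncation that keeps the homology in degrees less than $s$.
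\item (Local duality.) If $P$ is regular and $X$ has bounded homology, then $h_i(X)=\ell(\Ext_P^{\dim P+i}(X,P))$.
\item (Depth formula; see \cite{Iy}.) If $P$ is regular and $U,U'$ are nonzero modules, then the largest $i$ with $h_i(U\lten_PU')\ne0$ is $\pd U+\pd U'-\dim P$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{tate}\textbf{Tate cohomology} (Buchweitz \cite[Chapters 4--6]{Bu})\textbf{.}
Let $T$ be a Gorenstein local ring. The \emph{singularity category} $\Dsg(T)$ is the quotient of the bounded derived category $\Db(T)$ by the perfect complexes. Each of its objects is isomorphic to a maximal Cohen-Macaulay module or to zero. Put $\tExt^i_T(A,X)=\Hom_{\Dsg(T)}(A,X[i])$. These modules are finitely generated and commute with localization.

When $X$ is a module, $\tExt^i_T(A,X)=\HH^i(\Hom_T(F,X))$ for a \emph{complete resolution} $F$ of $A$. This is an exact complex of finite free modules, with exact dual, that agrees in high degrees with a free resolution of $A$. With $A^\dagger=\RHom_T(A,T)$ there is an exact sequence
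\begin{equation}\label{eq:norm}
\HH^i(A^\dagger\lten_TX)\to\Ext_T^i(A,X)\to\tExt_T^i(A,X)\to\HH^{i+1}(A^\dagger\lten_TX)\to\Ext^{i+1}_T(A,X).
\end{equation}

Let $R=T/(\underline g)$ with $\underline g$ a regular sequence. Restriction of scalars and its two adjoints preserve bounded complexes and perfect complexes, so the adjunctions pass to singularity categories. Thus, for $A\in\Db(T)$ and $V\in\Db(R)$,
\begin{align}
\tExt^i_R(R\lten_TA,V)&\cong\tExt^i_T(A,V),\label{eq:left}\\
\tExt^i_R(V,\RHom_T(R,A))&\cong\tExt^i_T(V,A).\label{eq:right}
\end{align}
\end{chunk}

\section{Main theorem}

We first prove an inequality over regular rings, and then carry it to complete intersections one equation at a time.

\subsection*{\em Regular rings}
The induction below is modeled on Serre's treatment of partial Euler characteristics of Koszul complexes \cite[Chapter IV, Appendix II]{Se}.

\begin{lemma}\label{lem:koszul}
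Let $(P,\fm)$ be a regular local ring and let $L\in\Db(P)$. Assume that $\HH_i(L)=0$ for $i\ge2$, and that $h_1(L_\fp)\le h_0(L_\fp)$ for every prime $\fp$. Put $K=K(y_1,\dots,y_n)\otimes_PL$, with $y_1,\dots,y_n\in\fm$. Suppose $j\ge0$ and $h_i(K)<\infty$ for all $i\ge j$. Then:
\begin{enumerate}[\rm(i)]
\item $\chi_j(K)\ge0$.
\item If $j=1$ and $\chi_1(K)=0$, then $h_i(K)=0$ for all $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses on $L$ localize. We induct on $n$, for all $P$, $L$ and $j$ at once. If $n=0$, then $h_i(K)=0$ for $i\ge2$ and $h_1(K)\le h_0(K)$, so both assertions hold.

Let $n\ge1$. Put $y=y_n$, $K'=K(y_1,\dots,y_{n-1})\otimes_PL$, and $E^i=\Ext_P^{\dim P+i}(K',P)$. Since $K$ is the cone of $y$ on $K'$, local duality gives
\begin{equation}\label{eq:split}
h_i(K)=\ell(E^{i-1}/yE^{i-1})+\ell(0:_{E^i}y).
\end{equation}
Hence $E^i/yE^i$ has finite length for $i\ge j-1$. Let $\Sigma$ be the set of non-maximal primes in the support of $\bigoplus_{i\ge j-1}E^i$. It is finite, and each $\fp\in\Sigma$ satisfies $\dim P/\fp=1$, $y\notin\fp$, and $y_1,\dots,y_{n-1}\in\fp$. Put $e_\fp=\ell(P/(\fp,y))>0$. Since $\dim P_\fp=\dim P-1$, duality over $P_\fp$ gives $\ell(E^i_\fp)=h_{i+1}(K'_\fp)$. The associativity formula for multiplicities now yields
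\[
\ell(E^i/yE^i)-\ell(0:_{E^i}y)=\sum_{\fp\in\Sigma}e_\fp\,h_{i+1}(K'_\fp)\qquad\text{for }i\ge j-1.
\]
Taking the alternating sum of \eqref{eq:split} over $i\ge j$, we obtain
\begin{equation}\label{eq:rec}
\chi_j(K)=\ell(0:_{E^{j-1}}y)+\sum_{\fp\in\Sigma}e_\fp\,\chi_j(K'_\fp).
\end{equation}
By induction each term on the right is nonnegative. This proves (i).

Suppose $j=1$ and $\chi_1(K)=0$. Then each term on the right of \eqref{eq:rec} vanishes. By induction $E^i_\fp=0$ for all $i\ge0$ and $\fp\in\Sigma$, so $\Sigma$ is empty. Thus $E^i$ has finite length for $i\ge0$. As $y$ is injective on $E^0$, we get $E^0=0$, and hence $\chi_0(K')+\chi_1(K')=h_0(K')=0$. Both summands are nonnegative, so $\chi_1(K')=0$. By induction $E^i=0$ for $i\ge1$ as well, and \eqref{eq:split} gives (ii).
\end{proof}

\begin{proposition}\label{prop:chi}
Let $Q$ be a complete unramified regular local ring, let $M,N$ be $Q$-modules, and put $Y=M\lten_QN$. If $h_i(Y)<\infty$ for all $i\ge1$, then $\chi_1(Y)\ge0$. Equality holds only if $h_i(Y)=0$ for all $i\ge1$.
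\end{proposition}

\begin{proof}
Write $Q=\Lambda[\![\underline x]\!]$, where $\Lambda$ is a field or a complete discrete valuation ring. Let $Q'=\Lambda[\![\underline x']\!]$ be a second copy of $Q$, regard $N$ as a $Q'$-module, and set
\[
P=\Lambda[\![\underline x,\underline x']\!],\qquad L=(M\otimes_QP)\lten_P(P\otimes_{Q'}N).
\]
Then $K(\underline x-\underline x')\otimes_PL\simeq Y$, so it suffices to check that $L$ satisfies the hypotheses of Lemma \ref{lem:koszul}.

If $N$ is torsion-free over $\Lambda$, then a regular system of parameters of $Q$ is a regular sequence on $P\otimes_{Q'}N$. The local criterion for flatness shows that this module is flat over $Q$. In general, we apply this to a first syzygy of $N$, and find that $P\otimes_{Q'}N$ has flat dimension at most one over $Q$. Hence $\HH_i(L)=0$ for $i\ge2$, for every choice of $M$ and $N$.

Fix a prime $\fp$ of $P$. Let $B$ and $B'$ be the localizations of $Q$ and $Q'$ at the contractions of $\fp$. They are regular, and $P_\fp$ is flat over each. For modules $U$ over $B$ and $U'$ over $B'$, put
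\[
L(U,U')=(U\otimes_BP_\fp)\lten_{P_\fp}(P_\fp\otimes_{B'}U').
\]
We must show that $h_1\le h_0$ for all such complexes. By the previous paragraph they have no homology in degrees $i\ge2$, so $h_i=0$ in these degrees. Applying (\ref{lc})(c) to the residue fields $\kappa,\kappa'$ of $B,B'$ gives
\begin{equation}\label{eq:dims}
\dim B+\dim B'\le\dim P_\fp+1.
\end{equation}
By (\ref{lc})(c) again, $h_1(L(U,U'))\ne0$ only if equality holds in \eqref{eq:dims} and $\depth U=\depth U'=0$. So we may assume equality.

Let $U_0\subseteq U$ be the largest submodule of finite length. Then $h_i(L(U/U_0,U'))=0$ for $i\ge1$. By the long exact sequence in local cohomology, replacing $U$ by $U_0$ preserves $h_1$ and does not increase $h_0$. The same applies to $U'$. We may therefore assume that $U$ and $U'$ have finite length.

Now $L(\kappa,\kappa')$ is a Koszul complex on $\dim P_\fp+1$ elements, with no homology above degree one. By depth sensitivity these elements generate a $\fp P_\fp$-primary ideal. Since their number exceeds $\dim P_\fp$, the Euler characteristic of $L(\kappa,\kappa')$ is zero \cite[Theorem 4.7.6]{BH}. By additivity, $L(U,U')$ has finite length homology and Euler characteristic zero. That is, $h_1=h_0$.
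\end{proof}

\subsection*{\em Complete intersections}
The next result involves only the depth of $M\otimes_RN$ at the maximal ideal.

\begin{proposition}\label{prop:local}
Let $(R,\fm)$ be a local ring whose completion has relative codimension $c\ge1$ in an unramified regular local ring. Suppose that $\Tor_i^R(M,N)$ has finite length for all $i\ge1$, that $\depth(M\otimes_RN)\ge c$, and that $\eta_c^R(M,N)=0$. Then $M$ and $N$ are Tor-independent.
\end{proposition}

\begin{proof}
We may assume $R=Q/(f_1,\dots,f_c)$ with $Q$ complete and unramified. For $0\le j\le c$ and $i\in\mathbb Z$, set
\[
R_j=Q/(f_1,\dots,f_j),\qquad X_j=M\lten_{R_j}N,\qquad T^j_i=\HH_\fm^{-i}(X_j).
\]
For $j\ge1$ the complex $R_j\lten_{R_{j-1}}N$ has homology $N$ in degrees $0$ and $1$, and no other homology. Tensoring its truncation triangle with $M$ over $R_j$ gives a triangle $X_j[1]\to X_{j-1}\to X_j\to$, and hence exact sequences
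\begin{equation}\label{eq:les}
T^j_{i+1}\to T^j_{i-1}\to T^{j-1}_i\to T^j_i\to T^j_{i-2}\qquad(i\in\mathbb Z).
\end{equation}
By (\ref{lc})(a) we have $T^c_i\cong\Tor_i^R(M,N)$ for $i\ge1$, and $T_i^c\cong\HH_\fm^{-i}(M\otimes_RN)$ for $i\le0$. Descending induction on $j$ in \eqref{eq:les} shows that, for $0\le j\le c$,
\begin{equation}\label{eq:gap}
\ell(T^j_i)<\infty\ \text{ for }i\ge1,\qquad T^j_i=0\ \text{ for }-j<i\le0.
\end{equation}

Put $t_i=\ell(T^1_i)$ for $i\ge0$, so that $t_0=0$. Repeated use of (\ref{eta})(c) gives $\eta_1^{R_1}(M,N)=0$. By (\ref{eta})(a) and (\ref{lc})(a), the sequence $t_i$ is eventually constant. For $i\ge1$, let $\rho_i$ be the length of the image of $T^1_i\to T^1_{i-2}$. Then \eqref{eq:les} gives
\[
h_i(X_0)=(t_{i-1}-\rho_{i+1})+(t_i-\rho_i).
\]
Choose a large odd integer $m$. Since $T^0_m=0$, we have $\rho_{m+1}=t_{m-1}$. The alternating sum over $1\le i\le m$ telescopes:
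\[
\chi_1(X_0)=t_0-\rho_1+t_m-\rho_{m+1}=-\rho_1\le0.
\]
Proposition \ref{prop:chi} now shows that $T^0_i=0$ for all $i\ge1$.

It follows from \eqref{eq:les} that $T^1_{i+2}\cong T^1_i$ for all $i\ge0$. As $t_0=0$ and $t_i$ is eventually constant, $T^1_i=0$ for all $i\ge1$. Finally, let $j\ge2$ and suppose $T_i^{j-1}=0$ for all $i\ge1$. Then $T^j_i$ embeds in $T^j_{i-2}$ for $i\ge1$, while $T^j_0=T^j_{-1}=0$ by \eqref{eq:gap}. So $T_i^j=0$ for all $i\ge1$. The case $j=c$ is the assertion.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a local ring whose completion has relative codimension $c\ge1$ in an unramified regular local ring, and let $M,N$ be $R$-modules. Assume:
\begin{enumerate}[\rm(i)]
\item $\dim R\ge c$.
\item $M\otimes_RN$ satisfies $(S_c)$.
\item $\Tor_i^R(M,N)$ has finite length for $i\gg0$, and $\eta_c^R(M,N)=0$.
\item $M_\fp$ and $N_\fp$ are Tor-independent for all primes $\fp$ of height less than $c$.
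\end{enumerate}
Then $M$ and $N$ are Tor-independent.

Moreover, {\rm(iv)} follows from the other hypotheses if one of $M,N$ satisfies $(S_{c-1})$, or if $R_\fp$ is regular for all primes $\fp$ of height less than $c$.
\end{theorem}

\begin{proof}
The hypotheses pass to the completion, so we may assume that $R$ is complete. We show by induction on $\height\fp$ that $M_\fp$ and $N_\fp$ are Tor-independent. By (iv) we may assume $\height\fp\ge c$. By induction, $\Tor_i^R(M,N)_\fp$ has finite length for all $i\ge1$. By (ii), $\depth(M\otimes_RN)_\fp\ge c$. Also $\eta_c^{R_\fp}(M_\fp,N_\fp)=0$: this is assumed when $\fp$ is maximal, and otherwise the localized Tor modules vanish in high degrees. In view of (\ref{ci}), Proposition \ref{prop:local} applies to $R_\fp$ and completes the induction.

For the last statement, let $\height\fp<c$. By (i) the prime $\fp$ is not maximal, so $\Tor_i^R(M,N)_\fp=0$ for $i\gg0$. If $M$ satisfies $(S_{c-1})$, then $M_\fp$ is zero or maximal Cohen-Macaulay. Over a complete intersection, eventual vanishing of Tor against such a module implies Tor-independence, by a theorem of Jorgensen; see \cite[Theorem A.1]{CIPW}. If instead $R_\fp$ is regular, apply the theorem of Auslander and Lichtenbaum to the torsion-free module $M_\fp\otimes_{R_\fp}N_\fp$.
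\end{proof}

In particular, Theorem \ref{thm:main} contains Theorem \ref{thm:CIPW}. Note that (iii) and (iv) are implied by the conclusion.

The next corollary needs no assumption on ramification or on $\eta$. It removes the depth hypotheses on $M$ and $N$ from \cite[Corollary 3.14]{CIPW} and \cite[Proposition 1.3]{ACS}, and weakens their hypothesis of local freeness.

\begin{corollary}\label{cor:general}
Let $R$ be a complete intersection of codimension $c$, and suppose $M\otimes_RN$ satisfies $(S_{c+1})$. Then $M$ and $N$ are Tor-independent if and only if $M_\fp$ and $N_\fp$ are Tor-independent for all primes $\fp$ of height at most $c$.
\end{corollary}

\begin{proof}
One implication is clear. For the other we may assume $R$ is complete; then every $R_\fp$ is a complete intersection of codimension at most $c$. Induct on $\height\fp$. When $\height\fp>c$, Proposition \ref{prop:local} applies to $R_\fp$ with $c+1$ in place of $c$, by (\ref{ci}) and (\ref{eta})(b).
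\end{proof}

Celikbas and Sadeghi \cite[Conjecture 1.2]{CS} predict that over a complete intersection domain with an isolated singularity, a maximal Cohen-Macaulay tensor product has a maximal Cohen-Macaulay factor. For $\dim R>\codim R$ they show that one factor is maximal Cohen-Macaulay if and only if the other is. We can prove their conjecture in this range.

\begin{corollary}\label{cor:MCM}
Let $R$ be a complete intersection with an isolated singularity and $\dim R>\codim R$. If $M\otimes_RN$ is maximal Cohen-Macaulay, then $M$ and $N$ are Tor-independent and both are maximal Cohen-Macaulay.
\end{corollary}

\begin{proof}
The localizations of $R$ at primes of height at most $\codim R$ are regular. So the theorem of Auslander and Lichtenbaum and Corollary \ref{cor:general} give Tor-independence. The depth formula \cite[2.5]{HW} then reads $\depth M+\depth N=2\dim R$.
\end{proof}

\section{Non-vanishing of Tor}

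In this section we construct the counterexamples. The first lemma is an instance of Thomason's density principle \cite{Th}, and the first paragraph of its proof is also known; cf.\ \cite{Or}. We include a direct argument.

\begin{lemma}\label{lem:finite}
Let $(T,\fm)$ be a Gorenstein local ring, and let $X$ be a module with $\pd X_\fp<\infty$ for all $\fp\ne\fm$. Let $Y$ be a complex with $\HH^0(Y)\cong X\cong\HH^1(Y)$ and no other cohomology. Then $Y$ is isomorphic in $\Dsg(T)$ to a bounded complex of modules of finite length.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the class of objects of $\Dsg(T)$ that are isomorphic to a complex with homology of finite length. It is closed under shifts, and we claim it is closed under cones. Let $C,C'$ have homology of finite length. A morphism $\alpha\colon C\to C'$ in $\Dsg(T)$ is represented by maps $C\to E\leftarrow C'$ in $\Db(T)$, where $E$ is the cone of a map $\gamma\colon F\to C'$ with $F$ perfect. The module $\Hom_{\Db(T)}(F,C')$ has finite length, so $\gamma$ factors through $K(y)\otimes_TF$ whenever $y$ lies in a high power of $\fm$. Repeating this along a system of parameters, we factor $\gamma$ through a perfect complex $F'$ with homology of finite length. Let $E'$ be the cone of $F'\to C'$. It has homology of finite length, and there is a map $E\to E'$ compatible with the maps from $C'$. In $\Dsg(T)$ the map $C'\to E'$ is an isomorphism that identifies $\alpha$ with the composite $C\to E\to E'$. The cone of this composite has homology of finite length, which proves the claim.

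By hypothesis $\tExt_T^0(X,X)$ has finite length, so it is killed by a system of parameters $\underline y$. Hence $K(\underline y)\otimes_TX$ is isomorphic in $\Dsg(T)$ to a direct sum of shifts of $X$, one of which is $X$ itself. Therefore $X\oplus X'\in\mathcal F$ for some $X'$. The cone of the endomorphism $0\oplus\mathrm{id}$ of $X\oplus X'$ is $X\oplus X[1]$, so this object lies in $\mathcal F$.

Truncation exhibits $Y$ as the cone of a map $\varphi\colon X[-2]\to X$. Thus $Y$ is also the cone of
\[
\varphi\oplus\mathrm{id}\colon X[-2]\oplus X[-1]\longrightarrow X\oplus X[-1].
\]
Source and target are shifts of $X\oplus X[1]$, so $Y\in\mathcal F$. Finally, a complex with homology of finite length is quasi-isomorphic to a bounded complex of modules of finite length: apply $\Gamma_\fm$ to an injective resolution, truncate, and pass to a finitely generated subcomplex.
\end{proof}

\begin{notation}\label{not}
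Fix a field $k$ and integers $d\ge1$ and $n\ge d+1$. Let $Q$ be the localization at the origin of $k[a_1,\dots,a_n,u_1,\dots,u_{n+d}]$, and set
\[
f_i=a_1u_i+a_2u_{i+1}+\dots+a_nu_{i+n-1}\qquad(1\le i\le d+1),
\]
\[
S=Q/(f_1,\dots,f_d),\qquad T=S/(f_{d+1}),\qquad A=Q/(\underline a),\qquad X=Q/(\underline u).
\]
Both $A$ and $X$ are $T$-modules. Put $b_j=\binom{j+d-1}{d-1}$ for $j\ge0$.

Let $Z\subseteq\mathbb A^{2n+d}$ be the scheme defined by $f_1,\dots,f_{d+1}$, and let $Z^\circ$ be its open subset where $\underline a\ne0$. For $\underline a\ne0$ the $f_i$ are independent linear forms in $\underline u$, since their coefficient vectors are successive shifts of $\underline a$. So $Z^\circ$ is a vector bundle of rank $n-1$ over $\mathbb A^n\smallsetminus\{0\}$. It is smooth and irreducible of dimension $2n-1$. Its complement in $Z$ is the linear space $\underline a=0$, of dimension $n+d\le2n-1$.

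It follows that $\underline f$ is a regular sequence, $\dim T=2n-1$, and $\dim S=2n$. The non-maximal primes in $\Supp X$ lie in $Z^\circ$. Hence $X$ has finite projective dimension on the punctured spectrum of $T$.
\end{notation}

\begin{lemma}\label{lem:gap}
With Notation \ref{not},
\begin{equation}\label{eq:pattern}
\ell(\tExt^i_S(A,X))=
\begin{cases}
b_j&\text{if }i=n+2j\text{ or }i=n-d-1-2j,\text{ with }j\ge0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The ideals $(f_1,\dots,f_d)\subseteq(\underline a)$ of $Q$ are generated by regular sequences. By Tate's theorem \cite[Theorem 4]{Ta}, a free resolution of $A$ over $S$ is obtained by adjoining exterior variables $e_1,\dots,e_n$ of degree $1$ and divided power variables $z_1,\dots,z_d$ of degree $2$, with
\[
\partial e_j=a_j,\qquad\partial z_i=\sum_{j=1}^nu_{i+j-1}e_j.
\]
The $u_i$ kill $X$, and $\underline a$ is a regular sequence on $X$ with quotient $k$. There are $b_j$ monomials of degree $2j$ in the $z_i$. Hence
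\[
\Tor^S_{2j}(A,X)\cong k^{b_j}\cong\Ext_S^{n+2j}(A,X)\qquad(j\ge0),
\]
and all other Tor and Ext modules vanish.

The ring $A$ is regular and has codimension $n-d$ in $S$, so $A^\dagger\simeq A[d-n]$. Thus $\HH^i(A^\dagger\lten_SX)$ is $k^{b_j}$ for $i=n-d-2j$, and is zero otherwise. These degrees are less than $n$, so the maps to $\Ext^i_S(A,X)$ in \eqref{eq:norm} vanish. The formula follows.
\end{proof}

The point of \eqref{eq:pattern} is that it vanishes in the $d$ consecutive degrees $n-d,\dots,n-1$. Such a gap produces a tensor product of large depth.

\begin{lemma}\label{lem:modules}
Let $R$ be a Gorenstein local ring, $M$ a maximal Cohen-Macaulay module, and $W\in\Db(R)$. Suppose the lengths of the modules $\tExt^i_R(W,M)$ are given by the right-hand side of \eqref{eq:pattern}. Then there is a maximal Cohen-Macaulay module $N$ such that $M\otimes_RN$ satisfies $(S_d)$ and
\begin{equation}\label{eq:tor}
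\ell(\Tor^R_{2j+1}(M,N))=b_j,\qquad\Tor^R_{2j+2}(M,N)=0\qquad\text{for all }j\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the dual of a complete resolution of $W$, indexed so that
\[
\HH_i(M\otimes_RG)\cong\tExt_R^{\,n-d-i}(W,M).
\]
Let $N$ be the cokernel of $G_1\to G_0$. As $G$ is exact, $G_{\ge0}$ is a free resolution of $N$, and \eqref{eq:tor} follows. Moreover $N$ is nonzero and is a syzygy of every order, so it is maximal Cohen-Macaulay. Since $\HH_i(M\otimes_RG)=0$ for $-d<i\le0$, the sequence
\[
0\to M\otimes_RN\to M\otimes_RG_{-1}\to\cdots\to M\otimes_RG_{-d}
\]
is exact. The depth lemma, applied at each prime, gives $(S_d)$.
\end{proof}

\begin{proposition}\label{prop:descent}
With Notation \ref{not}, there is an integer $s\ge2$ with the following property. For every $T$-regular sequence $\underline g$ in $\fm_T^s$, the ring $R=T/(\underline g)$ has maximal Cohen-Macaulay modules $M,N$ such that $M\otimes_RN$ satisfies $(S_d)$ and \eqref{eq:tor} holds. If $\dim R\ge1$, then $M$ has rank.
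\end{proposition}

\begin{proof}
Since $f_{d+1}$ kills $X$, the complex of $T$-modules $Y=\RHom_S(T,X)$ has cohomology $X$ in degrees $0$ and $1$, and no other cohomology. By Lemma \ref{lem:finite}, it is isomorphic in $\Dsg(T)$ to a bounded complex $V$ of modules of finite length. Choose $s\ge2$ so that $\fm_T^s$ kills every term of $V$.

Given $\underline g$, we may regard $V$ as a complex of $R$-modules. Put $W=R\lten_TA$. By \eqref{eq:left} and \eqref{eq:right},
\[
\tExt_R^i(W,V)\cong\tExt_T^i(A,V)\cong\tExt_T^i(A,Y)\cong\tExt_S^i(A,X).
\]
Let $M$ be a maximal Cohen-Macaulay $R$-module isomorphic to $V$ in $\Dsg(R)$. Lemmas \ref{lem:gap} and \ref{lem:modules} supply $N$.

Suppose $\dim R\ge1$. The classes of $M$ and $V$ in the Grothendieck group of $\Db(R)$ differ by the class of a perfect complex, so $[M]-[V]=r[R]$ for some integer $r$. If $\fp$ is a minimal prime of $R$, then $V_\fp=0$. Hence $M_\fp$ has finite projective dimension over the artinian ring $R_\fp$, so it is free. Comparing lengths shows that its rank is $r$.
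\end{proof}

\begin{theorem}\label{thm:example}
Let $k$ be an algebraically closed field, and let $d\ge1$ and $n\ge d+1$. There exist a complete intersection $R$ of dimension $d$ and codimension $2n$, essentially of finite type over $k$, and $R$-modules $M,N$, such that:
\begin{enumerate}[\rm(i)]
\item $M$, $N$ and $M\otimes_RN$ are maximal Cohen-Macaulay, and $M$ has rank.
\item For all $j\ge0$, one has $\ell(\Tor_{2j+1}^R(M,N))=\binom{j+d-1}{d-1}$ and $\Tor^R_{2j+2}(M,N)=0$.
\item $\eta^R_{2n}(M,N)=0$.
\item If $n\ge d+2$, then $R$ is a domain. If $n\ge2d+1$, then $R$ is also an isolated singularity.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s$ be as in Proposition \ref{prop:descent}, and put $t=2n-1-d$. The monomials of degrees $s$ and $s+1$ embed $\mathbb A^{2n+d}\smallsetminus\{0\}$ as a locally closed subvariety of a projective space. Let $g_1,\dots,g_t$ be general linear combinations of these monomials. Let $Z'\subseteq Z$ be the subscheme they define, and let $R=T/(\underline g)$ be its local ring at the origin.

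By Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jou}, the scheme $Z'\cap Z^\circ$ is smooth and irreducible of dimension $d$. The rest of $Z'$ lies in the linear space $\underline a=0$, so its dimension is at most
\[
\delta=\max\{0,\,n+d-t\}=\max\{0,\,2d+1-n\}\le d.
\]
Thus $Z'$ is a complete intersection of pure dimension $d$, and $\underline g$ is $T$-regular. All the equations have order at least two, so $R$ has embedding dimension $2n+d$ and codimension $2n$.

Proposition \ref{prop:descent} gives (i) and (ii), since a nonzero module satisfying $(S_d)$ over $R$ is maximal Cohen-Macaulay. By (ii), the sum of the lengths of $\Tor_1,\dots,\Tor_m$ is $O(m^d)$. As $d<2n$, we get (iii).

If $n\ge d+2$, then $\delta<d$, so $Z'\cap Z^\circ$ is dense in $Z'$. Then $Z'$ is irreducible, generically smooth and Cohen-Macaulay, so it is integral and $R$ is a domain. If $n\ge2d+1$, then $\delta=0$, so $Z'$ has only finitely many singular points.
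\end{proof}

Recall that a pair $M,N$ is \emph{Tor-rigid} if $\Tor_i^R(M,N)=0$ for some $i\ge1$ implies $\Tor_j^R(M,N)=0$ for all $j\ge i$.

\begin{corollary}\label{cor:false}
\leavevmode
\begin{enumerate}[\rm(i)]
\item Conjecture \ref{conj} is false in every codimension $c\ge4$.
\item Over some one-dimensional complete intersection domain of codimension six, there are torsion-free modules $M,N$ with $M\otimes_RN$ torsion-free and $\Tor_i^R(M,N)\cong k$ for odd $i\ge1$, while $\Tor_i^R(M,N)=0$ for even $i\ge2$. This pair is not Tor-rigid.
\item Some artinian complete intersection of embedding dimension five has a pair of modules that is not Tor-rigid.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{thm:example} with $d=1$ and $n=2$. The module $M\otimes_RN$ is a syzygy of every order by (\ref{serre}), so this settles $c=4$. For $c>4$, extend scalars to the free $R$-algebra $R[z_1,\dots,z_{c-4}]/(z_1^2,\dots,z_{c-4}^2)$. For (ii), take $d=1$ and $n=3$. For (iii), apply Proposition \ref{prop:descent} with $d=1$, $n=2$, and $\underline g$ a system of parameters of $T$.
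\end{proof}

\begin{remark}
Theorem \ref{thm:example} shows that hypothesis (i) cannot be deleted from Theorem \ref{thm:CIPW} or Theorem \ref{thm:main}. It also shows that the restriction on dimension cannot be deleted from the Tor-independence statement of Corollary \ref{cor:MCM}.

For $c\ge2$, the condition $(S_c)$ in Theorem \ref{thm:main} cannot be weakened to $(S_{c-1})$. Take $d=c-1$ in Notation \ref{not}. Apply Lemma \ref{lem:modules} over $S$, with $W=A$ and with $M$ isomorphic to $X$ in $\Dsg(S)$, and extend scalars to $S[z]/(z^2)$. This ring has codimension $c$ and dimension $2n\ge c$. The tensor product satisfies $(S_{c-1})$, and \eqref{eq:tor} shows that hypotheses (iii) and (iv) hold while $\Tor_1\ne0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACS} M.~Asgharzadeh, O.~Celikbas, and A.~Sadeghi, \emph{Studies on a relationship between Tate homology and local cohomology of tensor products of modules}, arXiv:2611.26812.

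\bibitem{Au} M.~Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. \textbf{5} (1961), 631--647.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CIPW} O.~Celikbas, S.~B.~Iyengar, G.~Piepmeyer, and R.~Wiegand, \emph{Criteria for vanishing of Tor over complete intersections}, Pacific J. Math. \textbf{276} (2015), 93--115. Numbering as in arXiv:1412.6456.

\bibitem{CS} O.~Celikbas and A.~Sadeghi, \emph{Maximal Cohen-Macaulay tensor products}, arXiv:1712.03663.

\bibitem{CGI} L.~W.~Christensen, A.~Gerko, and S.~B.~Iyengar, \emph{Some non-principal rigid ideals in Gorenstein domains of dimension one}, arXiv:2608.21666.

\bibitem{Da1} H.~Dao, \emph{Asymptotic behavior of Tor over complete intersections and applications}, arXiv:0710.5818.

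\bibitem{Da2} H.~Dao, \emph{Picard groups of punctured spectra of dimension three local hypersurfaces are torsion-free}, Compos. Math. \textbf{148} (2012), 145--152.

\bibitem{DHM} S.~P.~Dutta, M.~Hochster, and J.~E.~McLaughlin, \emph{Modules of finite projective dimension with negative intersection multiplicities}, Invent. Math. \textbf{79} (1985), 253--291.

\bibitem{Ho} M.~Hochster, \emph{Euler characteristics over unramified regular local rings}, Illinois J. Math. \textbf{28} (1984), 281--285.

\bibitem{HJW} C.~Huneke, D.~A.~Jorgensen, and R.~Wiegand, \emph{Vanishing theorems for complete intersections}, J. Algebra \textbf{238} (2001), 684--702.

\bibitem{HW} C.~Huneke and R.~Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math. Ann. \textbf{299} (1994), 449--476; correction, \textbf{338} (2007), 291--293.

\bibitem{Iy} S.~Iyengar, \emph{Depth for complexes, and intersection theorems}, Math. Z. \textbf{230} (1999), 545--567.

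\bibitem{Jo} D.~A.~Jorgensen, \emph{Complexity and Tor on a complete intersection}, J. Algebra \textbf{211} (1999), 578--598.

\bibitem{Jou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{Li} S.~Lichtenbaum, \emph{On the vanishing of Tor in regular local rings}, Illinois J. Math. \textbf{10} (1966), 220--226.

\bibitem{Or} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011), 206--217.

\bibitem{Ph} S.~Pham, \emph{A counterexample to the Huneke--Wiegand conjecture}, arXiv:2609.07615.

\bibitem{RS} P.~C.~Roberts and V.~Srinivas, \emph{Modules of finite length and finite projective dimension}, Invent. Math. \textbf{151} (2003), 1--27.

\bibitem{Se} J.-P.~Serre, \emph{Local algebra}, Springer, 2000.

\bibitem{Ta} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

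\bibitem{Th} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\end{thebibliography}

\end{document}
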